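\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\title{Non-autonomous cauliflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cross}{Crosscut Criterion}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\overline{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We show that the Julia set of every sequence of polynomials $z^2+c_n$ with $|c_n|\le 1/4$ is a Jordan curve which bounds a John domain with a universal constant. This settles the limiting case of a theorem of Br\"uck.

We determine for which sequences this curve is a quasicircle and for which the basin of infinity is a H\"older domain. We also prove that its Hausdorff dimension is at most that of the Julia set of $z^2+1/4$.
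\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of hyperbolic Julia sets survives when the map is allowed to change at each step of the iteration (\cite{Se}, \cite{Co}). The same holds for semi-hyperbolic dynamics \cite{Su1}. Parabolic dynamics is far more fragile. A sequence of maps which approaches a parabolic map may imitate parabolic implosion, and this produces wandering domains \cite{ABDPR} and Fatou components with non-locally connected boundary \cite{Du} in $\C^2$. We study here the basic non-autonomous family which contains a parabolic map, with no assumption on the way the maps vary.

Let $c=(c_n)_{n\ge1}$ be a bounded sequence in $\C$ and $f_n(z)=z^2+c_n$. The \emph{basin of infinity} $A(c)$ is the set of points $z\in\C$ such that $f_n\circ\dots\circ f_1(z)\to\infty$. The \emph{Julia set} $J(c)$ is the set where these compositions fail to be normal, and it equals $\partial A(c)$, see \cite{FS} and \cite{BBR}. The disk $|c_n|\le 1/4$ is the largest disk centered at $0$ for which all these Julia sets are connected. Br\"uck \cite{Br} proved that $J(c)$ is a quasicircle if $\sup|c_n|<1/4$. This is false in the closed disk, since the constant sequence $1/4$ gives the \emph{cauliflower}, a Jordan curve with cusps. Whether $J(c)$ is always a Jordan curve in the limiting case was left open in \cite{Br}, and to our knowledge even its local connectivity has not been established since.

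A bounded domain $U\subset\C$ is an \emph{$\varepsilon$-John domain} if it has a center $z_0$ to which every $z_1\in U$ can be joined by an arc $\gamma\subset U$ with
$$\dist(z,\partial U)\ge\varepsilon|z-z_1|\quad\text{for all }z\in\gamma.$$
A Jordan curve is a \emph{quasicircle} if there is $M$ such that any two of its points $z,z'$ are the endpoints of a subarc of diameter at most $M|z-z'|$. A simply connected domain in the sphere is a \emph{H\"older domain} if its Riemann mapping is H\"older continuous. When we apply this notion to $A(c)$, we add the point at infinity.

Our results are the following.

\begin{thm}\label{thmJohn}
There is a universal constant $\varepsilon>0$ such that if $|c_n|\le1/4$ for all $n$, then $J(c)$ is a Jordan curve and the bounded component of its complement is an $\varepsilon$-John domain.
\end{thm}

By a theorem of Jones \cite{Jo}, all these curves are therefore conformally removable. The regularity of the other side of the curve depends on the sequence. It is governed by the sums
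$$E_{m,n}=\sum_{m<k\le n}e_k,\qquad\text{where}\quad e_k=(1-4|c_k|)+4|c_{k+1}-4c_k^2|.$$
The numbers $e_k$ all vanish exactly when the sequence is obtained from $z^2+1/4$ by rotating the coordinate at each step.

\begin{thm}\label{thmExt}
Let $|c_n|\le 1/4$ for all $n$.
\begin{enumerate}
\item[(a)] $J(c)$ is a quasicircle if and only if $\inf_{m\ge0}E_{m,m+N}>0$ for some $N\ge1$.
\item[(b)] $A(c)$ is a H\"older domain if and only if $\liminf_{n\to\infty}E_{0,n}/n>0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmDim}
Let $0\le\rho\le1/4$ and $|c_n|\le\rho$ for all $n$. Then the Hausdorff dimension of $J(c)$ is at most that of the Julia set of $z^2+\rho$.
\end{thm}

The bound in Theorem \ref{thmDim} is attained by the constant sequence $\rho$.

For a single polynomial, the basin of infinity is a John domain exactly when the map is semi-hyperbolic \cite{CJY}. It is a H\"older domain exactly when the map is Topological Collet--Eckmann \cite{PRS}. The two conditions of Theorem \ref{thmExt} are explicit counterparts of these properties.

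Theorem \ref{thmJohn} is classical for the cauliflower itself, see \cite{DH} and \cite{Ca}. For sequences, the closest results after \cite{Br} are those of Sumi \cite{Su1}, who obtains John regularity of the basin of infinity and local connectivity for semi-hyperbolic systems. Summable shrinking of the pullbacks of balls is used to prove local connectivity by Graczyk and Smirnov \cite{GS} and by Mihalache \cite{Mi}. These hypotheses all exclude parabolic points.

We pull back only sets which lie outside the invariant disk $|z|<1/2$, and we compare each backward orbit with the real backward orbit of $z^2+1/4$. After $k$ steps, sets which stay away from the disk have size $O(k^{-2})$. This is summable and gives local connectivity. Sets which touch the disk have size $O(k^{-1})$. This is only square summable, so the distortion of inverse branches may be unbounded, but their distortion of cross-ratios is bounded. The same comparison shows that external rays approach the disk non-tangentially. Together, these two facts give John regularity.

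\section{Local connectivity}

From now on $|c_n|\le1/4$ for all $n$. The change of variable $z\mapsto 2z$ transforms $f_n$ into
$$P_n(z)=\tfrac12(z^2+a_n),\qquad a_n=4c_n,\quad |a_n|\le1,$$
and then $e_k=1-|a_k|+|a_{k+1}-a_k^2|$. Let $A_m$ be the basin of infinity of the sequence $(P_n)_{n>m}$ and $J_m=\partial A_m$. Thus $J_0=2J(c)$.

Let $H=\{\re\zeta>0\}$. We lift the inverse of $P_n$ to the map
$$G_n(\zeta)=\tfrac12\left(\zeta+\Log(2-a_ne^{-\zeta})\right),$$
which is holomorphic in a neighborhood of $\Hb$. It satisfies
\begin{equation}\label{equLift}
P_n(e^{G_n(\zeta)})=e^\zeta,\qquad G_n(\zeta+2\pi i)=G_n(\zeta)+\pi i.
\end{equation}
With $u=a_ne^{-\zeta}$ we have
$$G_n'=\frac1{2-u},\qquad G_n''=\frac{-u}{(2-u)^2},\qquad G_n'''=\frac{u(2+u)}{(2-u)^3}.$$
As $|u|\le1$ on $\Hb$, the following bounds hold there:
\begin{equation}\label{equBasic}
\tfrac13\le\re G_n'\le|G_n'|\le1,\quad |G_n''|\le|G_n'|,\quad |G_n'''|\le3,\quad \left|G_n(\zeta)-\tfrac\zeta2\right|\le\log2.
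\end{equation}
Also $\re G_n(\zeta)\ge\frac12\re\zeta$. Since $\Hb$ is convex, $G_n$ is an injective $1$-Lipschitz map of $\Hb$ into itself. For $0\le m\le n$ we set
$$T_{m,n}=G_{m+1}\circ\dots\circ G_n,$$
with $T_{n,n}$ the identity.

Let $G_*$ be the map $G_n$ for $a_n=1$, and let
$$\varphi(x)=\tfrac12\log(2e^x-1)$$
be its restriction to $[0,\infty)$. The function $\varphi$ and its iterates $\varphi^k$ are increasing and concave. We have $x/2\le\varphi(x)<x$ for $x>0$, and $\varphi(x)=x-x^2/2+O(x^3)$ near $0$. Hence for every $x>0$
\begin{equation}\label{equPar}
\varphi^k(x)\sim 2/k\quad\text{as }k\to\infty.
\end{equation}

\begin{lem}\label{lemComp}
Let $T=T_{m,m+k}$. For all $\zeta\in\Hb$,
\begin{equation}\label{equComp}
\re T(\zeta)\ge\varphi^k(\re\zeta),\qquad |T'(\zeta)|\le(\varphi^k)'(\re\zeta).
\end{equation}
For all $p,q\in\Hb$,
\begin{equation}\label{equShrink}
|T(p)-T(q)|\le(|p-q|+2)\,\varphi^k(1).
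\end{equation}
\end{lem}

\begin{proof}
Let $x=\re\zeta$. Then
$$\re G_n(\zeta)=\tfrac12\log|2e^\zeta-a_n|\ge\varphi(x),\qquad |G_n'(\zeta)|\le\frac1{2-e^{-x}}=\varphi'(x).$$
As $\varphi$ increases and $\varphi'$ decreases, \eqref{equComp} follows by induction.

Join $p$ to $q$ by the segments $[p,p+1]$, $[p+1,q+1]$ and $[q+1,q]$. The images of the first and of the last have length at most $\int_0^1(\varphi^k)'=\varphi^k(1)$. The image of the second has length at most $|p-q|(\varphi^k)'(1)\le|p-q|\varphi^k(1)$.
\end{proof}

We now construct the Riemann mappings of the basins in the logarithmic coordinate. Let
$$\Phi_{m,n}(\zeta)=T_{m,n}(2^{n-m}\zeta).$$
Suppose that $\re\zeta\ge x>0$, and put $k=n-m$ and $\xi=2^k\zeta$. The points $\xi$ and $G_{n+1}(2\xi)$ have real parts at least $2^kx$ and are at distance at most $\log 2$. So \eqref{equComp} and the inequality $\varphi(2t)\ge t$ give
\begin{equation}\label{equConv}
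|\Phi_{m,n+1}(\zeta)-\Phi_{m,n}(\zeta)|\le(\varphi^k)'(2^kx)\le\varphi'(x)^k .
\end{equation}
As $\varphi'(x)<1$, the maps $\Phi_{m,n}$ converge locally uniformly on $H$ to a holomorphic map $\Phi_m$. By \eqref{equLift} and the last bound in \eqref{equBasic},
\begin{equation}\label{equPhi}
\begin{gathered}
\Phi_m(\zeta)=T_{m,n}(\Phi_n(2^{n-m}\zeta)),\qquad \Phi_m(\zeta+\pi i)=\Phi_m(\zeta)+\pi i,\\
|\Phi_m(\zeta)-\zeta|\le2\log2<\tfrac32.
\end{gathered}
\end{equation}
Rouch\'e's theorem then shows that
\begin{equation}\label{equOnto}
\{\re\zeta>2\}\subset\Phi_m(H).
\end{equation}

Let $\Phi_*$ be the map $\Phi_0$ of the constant sequence $a_n=1$. Its restriction to $(0,\infty)$ is
$$h(x)=\lim_{k\to\infty}\varphi^k(2^kx).$$
The function $h$ is increasing and concave, and $h(x)\ge x$. Since $h(x)=\varphi(h(2x))$, the limit $h(0+)$ is a fixed point of $\varphi$, so $h(0+)=0$.

\begin{prop}\label{propJordan}
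Each $\Phi_m$ extends to a continuous injective map of $\Hb$ into itself, and for all $x>0$ and $y\in\R$
\begin{equation}\label{equCone}
|\Phi_m(x+iy)-\Phi_m(iy)|\le h(x)\le\re\Phi_m(x+iy).
\end{equation}
The formula $\psi_m(e^\zeta)=e^{\Phi_m(\zeta)}$ defines a homeomorphism of $\{|w|\ge1\}$ onto $\overline{A_m}$ which maps $\{|w|>1\}$ conformally onto $A_m$. In particular, $J_m$ is a Jordan curve.
\end{prop}

\begin{proof}
Passing to the limit in \eqref{equComp}, we get
\begin{equation}\label{equMaj}
\re\Phi_m(\zeta)\ge h(\re\zeta),\qquad|\Phi_m'(\zeta)|\le h'(\re\zeta).
\end{equation}
Therefore $|\Phi_m(\zeta+x)-\Phi_m(\zeta+x')|\le h(x)$ for $\zeta\in\Hb$ and $0<x'<x$. This gives the continuous extension and \eqref{equCone}. The relations \eqref{equPhi} extend to $\Hb$.

Suppose that $\Phi_m(\zeta)=\Phi_m(\zeta')$. As $T_{m,m+k}$ is injective, $\Phi_{m+k}(2^k\zeta)=\Phi_{m+k}(2^k\zeta')$. Hence $2^k|\zeta-\zeta'|\le3$ for all $k$, and $\zeta=\zeta'$. Since $\Phi_m$ commutes with the translation by $2\pi i$, the map $\psi_m$ is well defined and injective. It is continuous and tends to infinity at infinity.

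It remains to check that $\exp\Phi_m(H)=A_m$. For $\zeta\in H$, the orbit of $e^{\Phi_m(\zeta)}$ consists of the points $e^{\Phi_n(2^{n-m}\zeta)}$, which tend to infinity. Conversely, by \eqref{equOnto}, the orbit of a point of $A_m$ is in $\exp\Phi_n(H)$ at some time $n$. The two preimages of $e^{\Phi_n(\xi)}$ under $P_n$ are $e^{\Phi_{n-1}(\xi/2)}$ and $e^{\Phi_{n-1}(\xi/2+\pi i)}$. We conclude by descending induction.
\end{proof}

The estimates \eqref{equConv} and \eqref{equMaj} do not depend on the sequence. Hence $\Phi_0$ depends continuously on $(a_n)$, for the product topology on sequences and locally uniform convergence on $\Hb$.

\section{John regularity}

The first part of the next lemma is the familiar principle of one-dimensional dynamics that square summable lengths control cross-ratios, see \cite[Chapter IV]{MS}. The second part says that the derivative of an inverse branch can be relatively large only near $\partial H$.

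\begin{lem}\label{lemDist}
For every $R>0$ there is $K\ge1$, which depends only on $R$, with the following property. Let $T=T_{m,n}$ and $\omega=|T'|^{1/2}$. If $p,q\in\Hb$ and $|p-q|\le R$, then
\begin{equation}\label{equCross}
K^{-1}\omega(p)\omega(q)|p-q|\le|T(p)-T(q)|\le K\omega(p)\omega(q)|p-q|.
\end{equation}
If moreover $\re p\le R$, then
\begin{equation}\label{equPole}
\omega(p)\re p\le K\omega(q).
\end{equation}
\end{lem}

\begin{proof}
For a map $F$ and $p\ne q$, let
$$D_F(p,q)=\log\frac{|F(p)-F(q)|^2}{|F'(p)|\,|F'(q)|\,|p-q|^2}.$$
Let $\xi=(p+q)/2$. Taylor's formula and \eqref{equBasic} give
$$\frac{G_j(p)-G_j(q)}{p-q}=G_j'(\xi)+O(|p-q|^2),\qquad G_j'(p)G_j'(q)=G_j'(\xi)^2+O(|p-q|^2),$$
with universal constants. The derivatives and the difference quotients of $G_j$ have moduli in $[1/3,1]$. So $|D_{G_j}(p,q)|\le C|p-q|^2$ with $C$ universal. The quantity $D$ is additive under composition, and \eqref{equShrink} yields
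$$|D_T(p,q)|\le C\sum_{m<j\le n}|T_{j,n}(p)-T_{j,n}(q)|^2\le C(R+2)^2\sum_{k\ge0}\varphi^k(1)^2.$$
The series converges by \eqref{equPar}. This proves \eqref{equCross}.

Let $K_0$ be the constant of \eqref{equCross} for $2R$. We may assume that $x=\re p>0$. Put $p'=p+x/2$. The map $T$ is univalent on the disk of center $p$ and radius $x$. By Koebe's distortion theorem $|T'(p')|\ge\frac4{27}|T'(p)|$, so $\omega(p')\ge\omega(p)/3$. We apply \eqref{equCross} to the three terms of
$$|T(p)-T(p')|\le|T(p)-T(q)|+|T(q)-T(p')|$$
and divide by $\omega(p)\omega(p')\omega(q)$. We obtain
$$\frac{x}{2\omega(q)}\le K_0^2\left(\frac{|p-q|}{\omega(p')}+\frac{|q-p'|}{\omega(p)}\right)\le\frac{5K_0^2R}{\omega(p)},$$
which is \eqref{equPole} after increasing $K$.
\end{proof}

A \emph{straight crosscut} of a Jordan domain $U$ is a segment $[z,z']$ whose endpoints are on $\partial U$ and whose other points are in $U$. We use the following known characterization, see \cite[Theorem 4.5]{NV} and \cite[Section 5.2]{Po}.

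\begin{cross}
Let $U$ be a bounded Jordan domain and $M\ge1$. Suppose that for every straight crosscut $[z,z']$, one of the two components of $U\setminus[z,z']$ has diameter at most $M|z-z'|$. Then $U$ is an $\varepsilon$-John domain, where $\varepsilon>0$ depends only on $M$.
\end{cross}

\begin{proof}[Proof of Theorem \ref{thmJohn}]
By Proposition \ref{propJordan}, $J_0$ is a Jordan curve. Let $U$ be the bounded component of its complement. We show that any two distinct points $z,z'\in J_0$ are joined through $A_0$ by an arc of diameter at most $M|z-z'|$, with $M$ universal.

Write $z=e^\alpha$ and $z'=e^\beta$, where $\alpha=\Phi_0(i\theta)$, $\beta=\Phi_0(i\theta')$ and $|\im(\alpha-\beta)|\le\pi$. As $|z|,|z'|\ge1$, we have $|\re(\alpha-\beta)|\le|z-z'|$ and $|\im(\alpha-\beta)|\le\frac\pi2|z-z'|$. Hence
\begin{equation}\label{equLog}
|\alpha-\beta|\le2|z-z'|.
\end{equation}
By \eqref{equPhi}, $0<|\theta-\theta'|\le\pi+3<2\pi$. So there is $n\ge0$ with
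$$4\le2^n|\theta-\theta'|\le8.$$
Let $T=T_{0,n}$, $\alpha_n=\Phi_n(2^ni\theta)$ and $\beta_n=\Phi_n(2^ni\theta')$. Then $T(\alpha_n)=\alpha$, $T(\beta_n)=\beta$ and $1\le|\alpha_n-\beta_n|\le11$. Let $K$ and $\omega$ be given by Lemma \ref{lemDist} for $R=12$. By \eqref{equCross},
\begin{equation}\label{equEnds}
\omega(\alpha_n)\omega(\beta_n)\le K|\alpha-\beta|.
\end{equation}

Let $\sigma$ be the polygonal arc with successive vertices
$$2^ni\theta,\qquad 1+2^ni\theta,\qquad 1+2^ni\theta',\qquad 2^ni\theta'.$$
The arc $\Phi_n(\sigma)$ has diameter at most $12$ and lies in $\{\re\zeta\le5/2\}$. We claim that for each $q\in\Phi_n(\sigma)$ there is $p\in\{\alpha_n,\beta_n\}$ with
$$|p-q|\le12\re q.$$
On the images of the two horizontal sides this follows from \eqref{equCone}. On the image of the vertical side it holds because $\re q\ge h(1)\ge1$.

Let $p^*$ be the other point of $\{\alpha_n,\beta_n\}$. By \eqref{equPole}, $\omega(q)\re q\le K\omega(p^*)$. Using \eqref{equCross} and \eqref{equEnds} we get
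$$|T(p)-T(q)|\le12K\omega(p)\,\omega(q)\re q\le12K^2\omega(p)\omega(p^*)\le12K^3|\alpha-\beta|.$$
Thus $T(\Phi_n(\sigma))=\Phi_0(2^{-n}\sigma)$ has diameter at most $(24K^3+1)|\alpha-\beta|$. It lies in $\{\re\zeta\le5/2\}$, where the exponential is $e^{5/2}$-Lipschitz. Since $|\theta-\theta'|<2\pi$, the set
$$\gamma=\exp\Phi_0(2^{-n}\sigma)$$
is an arc from $z$ to $z'$, contained in $A_0$ except for its endpoints. By \eqref{equLog},
$$\diam\gamma\le M|z-z'|,\qquad M=2e^{5/2}(24K^3+1).$$

Suppose now that $[z,z']$ is a straight crosscut of $U$. Then $\Gamma=\gamma\cup[z,z']$ is a Jordan curve of the same diameter as $\gamma$. The two components of $U\setminus[z,z']$ do not meet $\Gamma$, and they are adjacent to opposite sides of the segment. So one of them lies in the bounded component of $\C\setminus\Gamma$, and its diameter is at most $M|z-z'|$. The Crosscut Criterion completes the proof.
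\end{proof}

\section{The basin of infinity}

We first show that the numbers $e_k$ force contraction along every backward orbit.

\begin{lem}\label{lemContr}
For all $m<n$ and $\zeta\in\Hb$,
$$\log|T_{m,n}'(\zeta)|\le-\frac1{784}\sum_{m<k<n}e_k^2\le-\frac{E_{m,n-1}^2}{784\,(n-m)}.$$
\end{lem}

\begin{proof}
For $m<k\le n$ let $z_k=\exp T_{k,n}(\zeta)$, $u_k=a_k/z_k$ and $t_k=|1-u_k|\le2$. As $|u_k|\le1$, we have $2\re(1-u_k)\ge t_k^2$. So $|2-u_k|^2\ge1+2t_k^2\ge\exp(t_k^2/2)$, and
$$\log|T_{m,n}'(\zeta)|\le-\frac14\sum_{m<k\le n}t_k^2.$$
For the first inequality it is thus enough to show that $e_k\le7(t_k+t_{k+1})$ when $m<k<n$.

Since $e_k\le3$, we may assume that $t_k,t_{k+1}\le1/2$. For $j=k,k+1$ we then have $|z_j|\le2$ and $|z_j-a_j|\le2t_j$. Using $z_k^2=2z_{k+1}-a_{k+1}$ we get
$$1-|a_k|\le 1-|u_k|\le t_k,\qquad|a_k^2-z_k^2|\le6t_k,\qquad|z_k^2-a_{k+1}|\le4t_{k+1}.$$
The claim follows by adding these bounds. The second inequality of the lemma is the Cauchy--Schwarz inequality.
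\end{proof}

We need two more observations. First, $|G_k''/G_k'|\le1$, so for all $p,q\in\Hb$
\begin{equation}\label{equLin}
\left|\log\frac{|T_{0,n}'(p)|}{|T_{0,n}'(q)|}\right|\le\sum_{k=1}^n|T_{k,n}(p)-T_{k,n}(q)|.
\end{equation}
Second, suppose that $E_{0,n}=0$. Then there is $\tau\in\R$ with $a_k=\exp(2^ki\tau)$ for $1\le k\le n$, and
\begin{equation}\label{equRot}
T_{0,n}(\zeta+2^ni\tau)=G_*^n(\zeta)+i\tau.
\end{equation}
If all the $e_k$ vanish, it follows that $\Phi_0(\zeta+i\tau)=\Phi_*(\zeta)+i\tau$.

\begin{proof}[Proof of Theorem \ref{thmExt}\,(a)]
Suppose that $\inf_mE_{m,m+N}>0$. By Lemma \ref{lemContr} there are $C$ and $\lambda<1$ such that $|T_{m,n}'|\le C\lambda^{n-m}$ on $\Hb$ for all $m\le n$. Take distinct $z,z'\in J_0$ and keep the notation of the proof of Theorem \ref{thmJohn}. The arc $I=\Phi_n([2^ni\theta,2^ni\theta'])$ has diameter at most $11$. By \eqref{equLin}, the values of $\omega$ on $I$ are comparable, with a constant which does not depend on $z$ and $z'$. By \eqref{equCross}, \eqref{equEnds} and \eqref{equLog}, the diameter of $T(I)$ is at most a constant times $|z-z'|$. The same holds for $\exp T(I)$, which is a subarc of $J_0$ with endpoints $z$ and $z'$. So $J_0$ is a quasicircle.

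Conversely, suppose that $J_0$ is a quasicircle. We claim that there is $M$ such that for all large $m$ and all $s<t<s'\le s+\pi$,
\begin{equation}\label{equThree}
|\Phi_m(is)-\Phi_m(it)|\le M|\Phi_m(is)-\Phi_m(is')|.
\end{equation}
This inequality is unchanged if we add the same multiple of $2\pi$ to $s$, $t$ and $s'$. We use this freedom to select an inverse branch with bounded distortion.

Let $p=\Phi_m(is)$ and $p_k=T_{k,m}(p)$. Adding $2^{m-k}\pi$ to $s$ changes the sign of $e^{p_k}$ and does not change $e^{p_j}$ for $j>k$. Proceeding from $k=m-1$ down to $k=1$, we may thus arrange that $\re(a_ke^{-p_k})\le0$, and hence
$$|G_k'(p_k)|\le\tfrac12\quad\text{for }1\le k<m.$$
Let $q\in\Hb$ with $|p-q|\le7$, and $q_k=T_{k,m}(q)$. By \eqref{equShrink} there is a universal $k_0\ge1$ such that $|p_k-q_k|\le1/4$ for $k\le m-k_0$. For such $k\ge1$, the bound $|G_k''|\le1$ gives $|p_{k-1}-q_{k-1}|\le\frac34|p_k-q_k|$. So the sum in \eqref{equLin} has a universal bound. By \eqref{equCross}, the map $T_{0,m}$ changes the ratio of the two distances in \eqref{equThree} by a bounded factor.

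By \eqref{equShrink}, the images of the three points are very close to each other when $m$ is large. So the exponential changes this ratio by a factor at most $2$. The resulting points are the values of $\psi_0$ at the angles $2^{-m}s<2^{-m}t<2^{-m}s'$. For large $m$, the middle one lies on the subarc of $J_0$ of smaller diameter which joins the other two. This proves \eqref{equThree}.

Suppose now that $\inf_mE_{m,m+N}=0$ for every $N$. Then there are $m_j\ge j$ with $E_{m_j,m_j+j}\le1/j$. Along a subsequence, the shifted sequences $(a_{m_j+k})_{k\ge1}$ converge to a sequence for which all the $e_k$ vanish. By continuous dependence on the sequence and \eqref{equRot}, the map $\Phi_*$ satisfies \eqref{equThree}.

This contradicts the presence of a cusp. Indeed, $\Phi_*(0)=0$ and $\Phi_*(\pm\pi i/2)=x_0\pm\pi i/2$, where $x_0=\frac12\log3$. Take $s'=-s=2^{-k-1}\pi$ and $t=0$. Then \eqref{equThree}, \eqref{equComp} and the concavity of $\varphi^k$ give
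$$\varphi^k(x_0)\le M\pi(\varphi^k)'(x_0)\le M\pi\,\frac{\varphi^k(x_0)-\varphi^{k+1}(x_0)}{x_0-\varphi(x_0)}.$$
By \eqref{equPar} this fails for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmExt}\,(b)]
By the Hardy--Littlewood criterion (see \cite[Section 4.6]{Po}), $A_0$ is a H\"older domain if and only if there are $C,\kappa>0$ such that
\begin{equation}\label{equHol}
|\Phi_0'(\zeta)|\le C(\re\zeta)^{\kappa-1}\quad\text{for }0<\re\zeta\le1.
\end{equation}
By \eqref{equPhi},
\begin{equation}\label{equChain}
\Phi_0'(2^{-n}\xi)=2^n\,T_{0,n}'(\Phi_n(\xi))\,\Phi_n'(\xi).
\end{equation}
If $\liminf E_{0,n}/n>0$, then $\sup|T_{0,n}'|$ decays exponentially by Lemma \ref{lemContr}. As $|\Phi_n'(\xi)|\le h'(1)$ for $1\le\re\xi\le2$, we get \eqref{equHol}.

Suppose now that $\liminf E_{0,n}/n=0$ and fix $\delta>0$. The strip $S=\{0\le\re\zeta\le3\}$ is mapped into itself by each $G_k$. By \eqref{equShrink}, the iterates of $G_*$ converge uniformly on $S\cap\{|\im\zeta|\le\pi\}$ to the fixed point $0$, where $G_*'(0)=1$. So there is $L$ such that $|(G_*^L)'|>e^{-\delta L}$ on this rectangle. By \eqref{equRot} and compactness, there is $\eta>0$ with the following property. If $E_{m,m+L}\le\eta$, then for every $\zeta\in S$ there is $l\in\Z$ with
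$$|T_{m,m+L}'(\zeta+2\pi il)|\ge e^{-\delta L}.$$
For all other $m$ we still have $|T_{m,m+L}'|\ge3^{-L}$.

Let $n$ tend to infinity along multiples of $L$ with $E_{0,n}=o(n)$, and cut $(0,n]$ into blocks of length $L$. At most $E_{0,n}/\eta=o(n)$ of them have $E_{m,m+L}>\eta$. Adding $2^{n-k}\cdot2\pi il$ to $\zeta$ adds $2\pi il$ to $T_{k,n}(\zeta)$ and does not change $T_{k,n}'(\zeta)$. We can therefore choose the translations block by block, starting with the last block. For large $n$, this gives a point $\zeta$ with
$$\re\zeta=3,\qquad|T_{0,n}'(\zeta)|\ge e^{-2\delta n}.$$
By \eqref{equOnto} and \eqref{equPhi}, $\zeta=\Phi_n(\xi)$ with $3/2\le\re\xi\le9/2$, and $\Phi_n(H)$ contains the disk of center $\zeta$ and radius $1$. The Schwarz Lemma gives $|\Phi_n'(\xi)|\ge1/9$. By \eqref{equChain},
$$|\Phi_0'(2^{-n}\xi)|\ge\tfrac19\,2^ne^{-2\delta n}.$$
As $\delta$ is arbitrary, \eqref{equHol} fails for every $\kappa>0$.
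\end{proof}

\section{Hausdorff dimension}

The pointwise bound \eqref{equMaj} is too crude to estimate the dimension. The classical method of majorants gives a comparison of integral means instead. Let $\Psi$ be the map $\Phi_0$ of the constant sequence $a_n=4\rho$.

\begin{prop}\label{propMeans}
If $|c_n|\le\rho\le1/4$ for all $n$, then for all $t>0$ and $x>0$
$$\int_0^{2\pi}|\Phi_0'(x+iy)|^t\,dy\le\int_0^{2\pi}|\Psi'(x+iy)|^t\,dy.$$
\end{prop}

\begin{proof}
Fix $n$. Call a function of $\zeta\in H$ and of $a_1,\dots,a_n$ in the closed unit disk \emph{positive} if it is the sum of a power series in $e^{-\zeta},a_1,\dots,a_n$ with non-negative coefficients. Positivity is preserved by sums, products, exponentials and the substitution $\zeta\mapsto2\zeta$. If $u$ is positive and $|u|\le1$, then so is
$$\Lambda(u)=-\Log(1-u/2)=\sum_{j\ge1}\frac{u^j}{j2^j}.$$

Define $\ell_m$ by
$$\Phi_{m,n}(\zeta)=\zeta+(1-2^{m-n})\log2-\ell_m(\zeta).$$
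If $\ell_m$ is positive, then so is $e^{-\Phi_{m,n}}$. We have $\ell_n=0$ and, by the definition of $G_{m+1}$,
$$\ell_m(\zeta)=\tfrac12\ell_{m+1}(2\zeta)+\tfrac12\Lambda\left(a_{m+1}e^{-\Phi_{m+1,n}(2\zeta)}\right).$$
By descending induction all the $\ell_m$ are positive. By the chain rule,
$$\Phi_{0,n}'(\zeta)^{t/2}=\exp\left(\frac t2\sum_{k=1}^n\Lambda\left(a_ke^{-\Phi_{k,n}(2^k\zeta)}\right)\right),$$
so this function is positive as well. Expand it in powers of $e^{-\zeta}$. The modulus of each coefficient is at most its value for $a_1=\dots=a_n=4\rho$. Parseval's identity gives the required inequality for $\Phi_{0,n}$, and we let $n\to\infty$.
\end{proof}

To pass from integral means to dimension we use Whitney squares and conical points, as is usual for Kleinian groups, see \cite{Bi}.

\begin{proof}[Proof of Theorem \ref{thmDim}]
Let $d$ be the Hausdorff dimension of the Julia set of $z^2+\rho$. It equals the box dimension of this set. For $\rho<1/4$ the map is hyperbolic and this is classical \cite{PU}. For $\rho=1/4$ it is a theorem of Denker and Urba\'nski \cite{DU}. We may assume that $d<2$. Fix $t\in(d,2)$.

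Let $\Omega=\Phi_0(H)$, and let $\Delta(\zeta)$ be the distance from $\zeta$ to $\partial\Omega=\Phi_0(i\R)$. By Koebe's theorem, $x|\Phi_0'(x+iy)|$ is comparable to $\Delta(\Phi_0(x+iy))$. So for $B=(0,1)\times(0,2\pi)$ the integrals
$$\int_B|\Phi_0'(x+iy)|^t\,x^{t-2}\,dx\,dy\qquad\text{and}\qquad\int_{\Phi_0(B)}\Delta^{t-2}$$
are comparable. For the constant sequence the second integral is finite, because $t$ exceeds the box dimension. By Proposition \ref{propMeans} both are finite for our sequence. By periodicity, $\Delta^{t-2}$ is integrable on every bounded subset of $\Omega$. Hence
\begin{equation}\label{equWhit}
\sum_Q(\diam Q)^t<\infty,
\end{equation}
where $Q$ runs over the Whitney squares of $\Omega$ contained in any given bounded set.

For $\theta\in\R$ let $\zeta_k=\Phi_k(2^ki\theta)$ and $u_k=a_ke^{-\zeta_k}$. We distinguish two cases.

Suppose first that for some integer $j$ we have $\re\zeta_n\ge1/j$ for infinitely many $n$. For such an $n$, let $T=T_{0,n}$ and $q=\zeta_n+3$. Lemma \ref{lemDist} with $R=3$ gives
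$$|\Phi_0(i\theta)-T(q)|\le3K\omega(\zeta_n)\omega(q)\le3jK^2|T'(q)|.$$
By \eqref{equOnto} and \eqref{equPhi}, $T$ maps the disk of center $q$ and radius $1$ univalently into $\Omega$. So $|T'(q)|\le4\Delta(T(q))$ by Koebe's theorem. Moreover $T(q)\to\Phi_0(i\theta)$ as $n\to\infty$, by \eqref{equShrink}. Thus $\Phi_0(i\theta)$ lies within distance $C_j\diam Q$ of infinitely many Whitney squares $Q$ which converge to it, where $C_j$ depends only on $j$. By \eqref{equWhit}, the set of such points has zero $t$-dimensional Hausdorff measure for each $j$.

Suppose now that $\re\zeta_k\to0$. As $2\re\zeta_{k-1}=\re\zeta_k+\log|2-u_k|$ and $|u_k|\le1$, we have $u_k\to1$. We show that only countably many $\theta$ have this property.

Let $\theta$ and $\theta'$ satisfy $|u_k-1|\le1/4$ and $|u_k'-1|\le1/4$ for all $k\ge m$, where primes refer to $\theta'$. For $k\ge m$ we can write
$$\zeta_k'=\zeta_k+\delta_k+2\pi il_k,\qquad|\delta_k|\le1,\quad l_k\in\Z.$$
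For $k>m$, apply the $1$-Lipschitz map $G_k$ and use \eqref{equLift}. We get $\pi|l_k-2l_{k-1}|\le2$, so $l_k=2^{k-m}l_m$. By \eqref{equPhi},
$$2^k|\theta'-\theta-2^{1-m}\pi l_m|\le4\quad\text{for all }k\ge m.$$
Hence $\theta'-\theta\in2^{1-m}\pi\Z$. Taking the union over $m$ proves the claim.

Therefore $\Phi_0(i\R)$ has Hausdorff dimension at most $t$, and so does its image $J_0$ under the exponential. We let $t$ decrease to $d$.
\end{proof}

\section{Further remarks}

The radius $1/4$ in Theorem \ref{thmJohn} cannot be increased, even if we consider only connected Julia sets and ask only for local connectivity. Parameters with a Cremer fixed point accumulate at $1/4$, and their Julia sets are connected but not locally connected.

Inequality \eqref{equMaj} and the concavity of $h$ give
$$|\Phi_0(i\theta)-\Phi_0(i\theta')|\le3h(|\theta-\theta'|).$$
By \eqref{equPar}, $h(x)$ is comparable to $1/\log(1/x)$ for small $x$. So all the Riemann mappings $\psi_0$ have a common logarithmic modulus of continuity on the unit circle, and the cauliflower shows that this order is optimal. They also depend continuously on the sequence in the product topology. In this sense there is no parabolic implosion in the closed disk of radius $1/4$.

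The two conditions of Theorem \ref{thmExt} are different. Let $c_n=1/4$ for $2^j\le n\le2^j+j$, $j\ge1$, and $c_n=0$ otherwise. Then $A(c)$ is a H\"older domain and $J(c)$ is not a quasicircle.

A Jordan curve both of whose sides are John domains is a quasicircle \cite{NV}. So when condition (a) of Theorem \ref{thmExt} fails, the bounded side is a John domain and the basin of infinity is not. Sumi \cite{Su2} found the opposite situation in semi-hyperbolic polynomial semigroups: Jordan Julia sets for which the basin of infinity is a John domain and the bounded side is not.

Our comparison with $z^2+1/4$ uses that the disk of parameters is centered at $0$. For a closed disk with another center, we do not know whether connectivity of all the Julia sets implies their local connectivity.

\end{document}
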